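\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Worst-case shotgun reconstruction in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Shotgun reconstruction asks when a coloured graph can be recovered from the multiset of its coloured balls of radius $r$. Przykucki, Roberts and Scott proved that $r=2$ is enough for almost every $2$-colouring of the $n$-dimensional hypercube, and observed that some colourings need $r\ge n/2-O(1)$. We solve the worst-case problem up to the constant in the second-order term: the least radius from which \emph{every} colouring can be reconstructed is $n/2+\Theta(\sqrt n)$, whether two colours or arbitrarily many are allowed. Thus balls that omit a fixed positive fraction of the cube always suffice, while balls covering half of it do not. We also construct non-isometric subsets of the cube that have the same $k$-deck for $k$ of order $n\log\log n$.
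\end{abstract}

\section{Introduction}

The \emph{reconstruction conjecture} of Kelly \cite{Kelly} and Ulam \cite{Ulam} predicts that a graph on $N\ge3$ vertices can be recovered from the multiset of its induced subgraphs on $N-1$ vertices. The subgraphs cannot be made much smaller: N\'ydl \cite{Nydl} showed that there is no $\delta>0$ for which the induced subgraphs on $\lfloor(1-\delta)N\rfloor$ vertices determine every large graph. A related problem is to reconstruct a subset $S$ of a set on which a finite group $G$ acts. Here the \emph{$k$-deck} of $S$ is the multiset of its $k$-element subsets, each given up to the action of $G$. Extending work of Lov\'asz \cite{Lovasz} and M\"uller \cite{Muller} on edge reconstruction, Alon, Caro, Krasikov and Roditty \cite{ACKR} proved that the $k$-deck determines every set with at least $k$ elements once $k>1+\log_2|G|$ (see also Mnukhin \cite{Mnukhin}).

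Mossel and Ross \cite{MR} proposed a local version of these problems, called \emph{shotgun reconstruction}, in which a coloured graph is to be assembled from the multiset of its coloured balls of radius $r$. The subject has developed mainly around random instances. See, for example, Johnston, Kronenberg, Roberts and Scott \cite{JKRS} for random graphs, and Ding and Liu \cite{DL}, Demidovich, Panichkin and Zhukovskii \cite{DPZ}, and Gaudio, Guan and Jin \cite{GGJ} for random colourings of lattices.

For the hypercube $Q_n$, Przykucki, Roberts and Scott \cite{PRS} proved that almost every $2$-colouring is determined by its balls of radius $2$. They contrasted this with the worst case, where radius $n/2-O(1)$ is needed just to tell a pair of points at distance $n$ from a pair at distance $n-1$. This leaves the deterministic question, in the spirit of Kelly and Ulam, of how large the balls must be in order to determine every colouring. We know of no earlier upper bound in the literature. Our main result answers the question up to the constant in the second-order term.

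\begin{thm}\label{intro1}
Let $r(n)$ be the least $r$ such that every colouring of $Q_n$ is reconstructible from the multiset of its coloured $r$-balls. Then
\[
r(n)=\frac n2+\Theta(\sqrt n).
\]
The same holds if only $2$-colourings are considered.
\end{thm}

The volume of a ball changes from $o(2^n)$ to $(1-o(1))2^n$ on the scale $\sqrt n$. So, in contrast with N\'ydl's theorem, there is an absolute $\delta>0$ such that balls containing a $(1-\delta)$-fraction of the cube determine every colouring. Our lower bound shows that, for large $n$, balls containing $58\%$ of the cube do not.

Our second result concerns decks. The cube has $2^nn!$ isometries, so the theorem of \cite{ACKR} shows that its subsets are determined by decks of order $n\log n$. If only translations are allowed, Pebody \cite{Pebody} found the exact answer, which is $(1+o(1))n$. A linear bound for the full isometry group would give a short proof of the upper bound in Theorem \ref{intro1}, but no such bound exists.

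\begin{thm}\label{intro2}
There are non-isometric subsets of $Q_n$ with the same $k$-deck for some $k=\Omega(n\log\log n)$.
\end{thm}

We finish this section with precise statements and an outline of the argument. Section \ref{probability} concerns balls with random centres, and Section \ref{structure} concerns groups of isometries. The upper bound is proved in Section \ref{upperproof}, the two constructions are given in Section \ref{lowerproof}, and Section \ref{questions} lists some problems that remain open.

\subsection{Definitions and results}

We take the vertex set of $Q_n$ to be $V=\{-1,1\}^n$, so that the graph distance is $d(x,y)=(n-\ip xy)/2$. We write $B_r(v)$ for the set of vertices within distance $r$ of $v$. The isometry group $G$ consists of the signed permutation matrices. The stabiliser $G_z$ of a vertex $z$ is isomorphic to $S_n$ and has index $2^n$.

A \emph{colouring} of $X\subseteq V$ is any function $\chi$ on $X$. An isometry $\sigma$ takes it to the colouring $\sigma\chi=\chi\circ\sigma^{-1}$ of $\sigma X$, and we write $\chi\cong\lambda$ if $\sigma\chi=\lambda$ for some $\sigma\in G$. Following \cite{PRS}, let $\chi^{(r)}(v)$ be the restriction of $\chi$ to $B_r(v)$. Colourings $\chi,\lambda$ of $V$ are \emph{$r$-locally equivalent} if there is a bijection $f:V\to V$ with $\chi^{(r)}(v)\cong\lambda^{(r)}(f(v))$ for all $v$. We call $\chi$ \emph{$r$-distinguishable} if every such $\lambda$ satisfies $\lambda\cong\chi$.

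For $1\le r<n$ it makes no difference if the balls are given as abstract coloured graphs. Indeed, the centre of a ball is the unique vertex furthest from the vertices of degree less than $n$. An isomorphism of balls is determined by its action on the neighbours of the centre, and so it extends to an isometry.

Theorems \ref{intro1} and \ref{intro2} follow from the next three statements. We have not tried to optimise the constants.

\begin{thm}\label{upper}
There is a constant $C$ such that, for all $n$ and all $r\ge n/2+C\sqrt n$, every colouring of $Q_n$ is $r$-distinguishable.
\end{thm}

\begin{thm}\label{lower}
For all sufficiently large $n$, there are $2$-colourings $\chi\not\cong\lambda$ of $Q_n$ that are $r$-locally equivalent for every $r\le n/2+\sqrt n/9$.
\end{thm}

\begin{thm}\label{deck}
For all sufficiently large $n$, there are non-isometric subsets of $V$ that have the same $k$-deck for every $k\le\frac1{400}n\log_2\log_2n$.
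\end{thm}

It is convenient to restate the problem. Fix colourings $\chi,\lambda$ of $V$. For a colouring $\psi$ of a set $X\subseteq V$, let
\[
\nu(\psi)=\big|\{\sigma\in G:(\sigma\chi)|_X=\psi\}\big|-\big|\{\sigma\in G:(\sigma\lambda)|_X=\psi\}\big|.
\]
We say that $\psi$ is \emph{unbalanced} if $\nu(\psi)\ne0$, and that $X$ \emph{separates} $\chi$ and $\lambda$ if it has an unbalanced colouring. Clearly $\nu(\sigma\psi)=\nu(\psi)$. If $Y\subseteq X$, then the value of $\nu$ at a colouring of $Y$ is the sum of its values at the extensions to $X$. Hence supersets of separating sets are separating. Also, $Y$ is separating whenever some colouring of $Y$ has exactly one unbalanced extension to $X$.

\begin{lem}\label{balls}
Let $r<n$. Then $\chi$ and $\lambda$ are $r$-locally equivalent if and only if no ball of radius $r$ separates them.
\end{lem}

\begin{proof}
Fix $z\in V$. For each $v$, the isometries $\sigma$ with $\sigma v=z$ form a coset of $G_z$. As $\sigma$ runs over this coset, $(\sigma\chi)|_{B_r(z)}$ runs over the colourings of $B_r(z)$ equivalent to $\chi^{(r)}(v)$, taking each equally often. So the multiset $\{(\sigma\chi)|_{B_r(z)}:\sigma\in G\}$ determines, and is determined by, the multiset of equivalence classes of the colourings $\chi^{(r)}(v)$.
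\end{proof}

The next lemma is the standard halving argument. It is essentially the bound of \cite{ACKR}.

\begin{lem}\label{halving}
Let $\cF$ be a finite non-empty family of colourings of a set $X$. Then there are $\psi\in\cF$ and $Y\subseteq X$, with $|Y|\le\log_2|\cF|$, such that no other member of $\cF$ agrees with $\psi$ on $Y$. Consequently, every separating set contains a separating set of size at most $\log_2(2|G|)$.
\end{lem}

\begin{proof}
While at least two colourings remain, choose a vertex at which they do not all agree, add it to $Y$, and keep those that give it the least common of the colours appearing there. Each step keeps at most half of the colourings. For the second assertion, take $\cF$ to be the family of unbalanced colourings of a separating set, and note that $|\cF|\le2|G|$.
\end{proof}

If $\chi\not\cong\lambda$, then $V$ is separating, so some set of $O(n\log n)$ vertices is separating. By Spencer's discrepancy theorem \cite{Spencer}, any set of this size lies in a ball of radius $n/2+O(\sqrt{n\log\log n})$. The difficulty is to remove the last factor. Spencer's theorem would do this if $O(n)$ vertices were always enough, but Theorem \ref{deck} rules that out. We therefore control the shape of the separating set instead of its size.

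Here is an outline. Choose a random vertex $z$, and let $W$ be a ball around $z$ of radius somewhat less than $n/2$. Vertices of $W$ will cost us nothing, because the centre of our final ball will be slightly biased towards $z$. Consider the isometric copies of $\chi$ and $\lambda$ that agree with $\chi$ on $W$. There may be superexponentially many, but they form only $2^{O(n)}$ orbits under the symmetry group of $\chi|_W$. Up to index $2^{O(n)}$, this group is generated by elements of small support. There are so few such elements that, by Harper's theorem, $W$ detects every one that changes $\chi$ substantially. We deduce that the copies are covered by $2^{O(n)}$ orbits, each consisting of colourings that differ very little from one another.

We then use a weighted halving argument, which rests on the fact that subgroup chains in $S_n$ have length $O(n)$. It produces a separating set made up of vertices of $W$ and $O(n)$ small clusters. A partial colouring argument puts this set inside a ball of the required radius.

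\subsection{Notation}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. Throughout Sections \ref{probability}--\ref{upperproof}, $n$ is larger than an absolute constant, $\chi\not\cong\lambda$ are fixed colourings of $V$, and we use the following notation.
\begin{itemize}
\item $\Omega=G\chi\cup G\lambda$ is the set of isometric copies of $\chi$ and $\lambda$.
\item $D(\phi,\psi)$ is the number of vertices at which two colourings of the same set differ. The \emph{diameter} of a family of colourings is measured using $D$.
\item For $z\in V$, we define two $G_z$-invariant balls:
\[
W(z)=\{x\in V:\ip xz\ge n^{0.6}\},\qquad U(z)=\{x\in V:\ip xz\ge-n^{0.55}\}.
\]
\item $R=\lceil2^{n^{0.65}}\rceil$, $\ \Delta=2^{n^{0.7}}$ and $\rho=n^{0.8}$.
\end{itemize}

\section{Probabilistic arguments}\label{probability}

In this section $z$ is a uniformly random vertex. By Hoeffding's inequality, for $x\in V$ and $a\ge0$ we have
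\begin{equation}\label{hoeffding}
\bP[\ip xz\le-a]\le e^{-a^2/2n}.
\end{equation}
We first show that nothing is lost by working inside $U(z)$.

\begin{lem}\label{unbalanced}
With probability $1-o(1)$, both $\chi|_{U(z)}$ and $\lambda|_{U(z)}$ are unbalanced.
\end{lem}

\begin{proof}
Apply Lemma \ref{halving} to $\Omega$. After applying an isometry, and interchanging $\chi$ and $\lambda$ if necessary, we obtain a set $Y$ of at most $n^2$ vertices on which no other member of $\Omega$ agrees with $\chi$. By \eqref{hoeffding}, $Y\subseteq U(z)$ with probability at least $1-n^2e^{-n^{0.1}/2}$. In that case no copy of $\lambda$ agrees with $\chi$ on $U(z)$, so $\chi|_{U(z)}$ is unbalanced.

Now fix $z_0\in V$. By the definition of $\nu$, the number of $\sigma$ for which $(\sigma\chi)|_{U(z_0)}$ is balanced equals the number for which $(\sigma\lambda)|_{U(z_0)}$ is balanced. But $(\sigma\chi)|_{U(z_0)}$ is balanced if and only if $\chi|_{U(\sigma^{-1}z_0)}$ is, and similarly for $\lambda$. When $\sigma$ is uniform, so is $\sigma^{-1}z_0$. Hence $\chi|_{U(z)}$ and $\lambda|_{U(z)}$ are balanced with the same probability.
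\end{proof}

Although $W(z)$ is a tiny part of the cube, it meets every large set in many points. We use Harper's theorem \cite{Harper} in the following form: if $|S|\ge|B_k(v)|$, then at least $|B_{k+j}(v)|$ vertices lie within distance $j$ of $S$.

\begin{lem}\label{sample}
For every $S\subseteq V$, with probability at least $1-2e^{-n^{0.2}/2}$ we have
\[
|S|\le R\big(2|S\cap W(z)|+1\big).
\]
\end{lem}

\begin{proof}
Let $a=n^{0.6}$, $j=\lfloor(n-a)/2\rfloor$ and $k=\lceil a\rceil+1$. Then $W(z)=B_j(z)$ and $j+k\ge(n+a)/2$. Also $|B_k(v)|\le(n+1)^k\le R$. By Harper's theorem and \eqref{hoeffding}, a fixed set of size $R$ misses $W(z)$ with probability at most $\eta=e^{-n^{0.2}/2}$.

Choose $t=\lfloor|S|/R\rfloor$ disjoint subsets of $S$ of size $R$. By Markov's inequality, with probability at least $1-2\eta$ at least half of them meet $W(z)$. Then $t\le2|S\cap W(z)|$, while $|S|<R(t+1)$.
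\end{proof}

To find the centre of our final ball we need the partial colouring lemma of Lovett and Meka \cite{LM}. Their statement has $|x_i|\ge1-\delta$ for every small $\delta>0$, and the version below follows by compactness.

\begin{thm}[Lovett--Meka]\label{lm}
Let $x_0\in[-1,1]^m$ and $v_1,\dots,v_N\in\mathbb R^m$. Let $c_1,\dots,c_N\ge0$ satisfy $\sum_je^{-c_j^2/16}\le m/16$. Then there is $x\in[-1,1]^m$ such that $|x_i|=1$ for at least $m/2$ indices $i$, and $|\ip{x-x_0}{v_j}|\le c_j\|v_j\|_2$ for all $j$.
\end{thm}

\begin{lem}\label{round}
There is a constant $C_0$ with the following property. Given $x_0\in[-1,1]^n$, at most $100n$ vertices $y_i\in V$, and at most $n^2$ vectors $u_j\in[-2,2]^n$, there is $v\in V$ such that, for all $i$ and $j$,
\[
|\ip{v-x_0}{y_i}|\le C_0\sqrt n\qquad\text{and}\qquad|\ip{v-x_0}{u_j}|\le\|u_j\|_2\log^2n+2\sqrt n.
\]
\end{lem}

\begin{proof}
Start at $x_0$. While the current point has $m\ge\sqrt n$ coordinates in $(-1,1)$, apply Theorem \ref{lm} to those coordinates. Use the threshold $4\sqrt{\ln(3200n/m)}$ for each $y_i$, and $4\sqrt{2\ln n}$ for each $u_j$. This is allowed because $m/32+1\le m/16$.

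In round $h=0,1,\dots$ we have $m\le2^{-h}n$, and $m\ln(3200n/m)$ is increasing on $(0,n]$. So the inner product with $y_i$ changes in total by at most
\[
\sum_{h\ge0}4\sqrt{2^{-h}n\ln(3200\cdot2^h)}=O(\sqrt n).
\]
There are at most $\log n$ rounds, so the inner product with $u_j$ changes by at most $\|u_j\|_2\log^2n$. Finally, round each of the fewer than $\sqrt n$ remaining coordinates to a nearest sign. This changes each inner product by at most $2\sqrt n$.
\end{proof}

\section{Structural results}\label{structure}

We regard $G$ as a permutation group on the $2n$ vectors $\pm e_1,\dots,\pm e_n$, and we use three results about permutation groups.

\begin{thm}\label{groups}
Let $H\le S_m$.
\begin{enumerate}
\item[(i)] {\rm(Kempe, Pyber and Shalev \cite[Theorem A]{KPS})} If every non-identity element of $H$ moves at least $\log m$ points, then $|H|\le2^{10m}$.
\item[(ii)] {\rm(Seress \cite{Seress})} If $H$ is soluble, then $[m]$ has a partition into at most five parts such that only the identity of $H$ preserves every part.
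\item[(iii)] {\rm(Cameron, Solomon and Turull \cite{CST})} The length $\ell(H)$ of a longest strictly increasing chain of subgroups of $H$ is at most $3m/2$.
\end{enumerate}
\end{thm}

\begin{defn}
An element of $G$ is \emph{short} if it moves at most $s=\lceil\log2n\rceil$ of the vectors $\pm e_i$. For $A\le G$, let $A^\circ$ be the subgroup generated by the short elements of $A$.
\end{defn}

Conjugates and inverses of short elements are short. The number of short elements and the order of each of them are both at most
\[
M=(2n)^{2s}=2^{O(\log^2n)}.
\]

\begin{lem}\label{index}
Every $A\le G$ satisfies $|A:A^\circ|\le2^{25n}$.
\end{lem}

\begin{proof}
The subgroup $A^\circ$ is normal in $A$. Let $B\le A$ be minimal subject to $BA^\circ=A$. Every maximal subgroup $B_1$ of $B$ contains $B\cap A^\circ$, since otherwise $B_1(B\cap A^\circ)=B$ and so $B_1A^\circ=A$. Thus $B\cap A^\circ$ lies in the Frattini subgroup of $B$, and is therefore nilpotent.

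Apply Theorem \ref{groups}(ii) to $B\cap A^\circ$, and let $H$ consist of the elements of $B$ that preserve every part of the resulting partition. Then $|B:H|\le5^{2n}$ and $H\cap A^\circ=1$. In particular, $H$ has no short element other than the identity, so $|H|\le2^{20n}$ by Theorem \ref{groups}(i). Hence $|A:A^\circ|\le|B|\le5^{2n}2^{20n}\le2^{25n}$.
\end{proof}

We next consider the approximate symmetries of a colouring.

\begin{defn}
For a colouring $\phi$ of $V$ and $t\ge1$, let $\Gamma_t(\phi)$ be the group generated by the short elements $\sigma$ with $D(\phi,\sigma\phi)\le t$.
\end{defn}

This group increases with $t$, and $\Gamma_t(\sigma\phi)=\sigma\Gamma_t(\phi)\sigma^{-1}$. Put $L=2M^3=2^{O(\log^2n)}$. The following proof uses the collection argument from Dietzmann's lemma.

\begin{lem}\label{diameter}
The orbit $\Gamma_t(\phi)\phi$ has diameter at most $Lt$.
\end{lem}

\begin{proof}
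Let $T$ be the generating set in the definition, and note that it is closed under inverses. Let $T^*$ be the set of conjugates of members of $T$ in $\Gamma_t(\phi)$. These are short, so $|T^*|\le M$. Each of them is therefore obtained from a member of $T$ by fewer than $M$ successive conjugations by members of $T$, and so is a product of at most $2M$ members of $T$.

In a word over $T^*$, the identity $\tau\sigma=\sigma(\sigma^{-1}\tau\sigma)$ lets us move all occurrences of a letter $\sigma$ to the front without changing the length. Hence, in a shortest word for a given element, each letter occurs fewer times than its order. Such a word has length at most $M^2$, so every element of $\Gamma_t(\phi)$ is a product of at most $L$ members of $T$. The lemma follows because $D$ is $G$-invariant and $D(\phi,\sigma\tau\phi)\le D(\phi,\sigma\phi)+D(\phi,\tau\phi)$.
\end{proof}

\begin{defn}
Given $z\in V$, a \emph{piece} is a pair $(K,\cO)$, where $K\le G_z$ and $\cO$ is a $K$-orbit of colourings of $U(z)$ with diameter at most $\Delta$. Pieces \emph{cover} a family $\cF$ if the union of their orbits contains $\cF$.
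\end{defn}

A single piece may contain $2^{\Theta(n\log n)}$ colourings. The next result shows that $O(n)$ halving steps are nevertheless enough, provided that each step may inspect a small ball.

\begin{prop}\label{isolate}
Let $z\in V$ and $U=U(z)$. Let $\cF$ be a non-empty family of colourings of $U$ that is covered by at most $2^{54n}$ pieces. Then there are $\psi\in\cF$ and $y_1,\dots,y_k\in U$, with $k\le100n$, such that no other member of $\cF$ agrees with $\psi$ on $U\cap\bigcup_iB_\rho(y_i)$.
\end{prop}

\begin{proof}
We may assume that $z=(1,\dots,1)$, so that $G_z=S_n$ acts by permuting coordinates. For $K\le S_n$, let $\Pi(K)=\prod_I|I|!$, where $I$ runs over the orbits of $K$ on $[n]$. Give each piece $(K,\cO)$ the \emph{weight}
\[
w(K)=2^{\ell(K)}\,\Pi(K)^{1/\log n}.
\]
By Theorem \ref{groups}(iii), $1\le w(K)\le2^{3n}$. Passing to a proper subgroup at least halves the weight.

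Suppose that $|\cF|\ge2$ and that $\cF$ is covered by pieces of total weight $\Phi$. Choose $\psi_1,\psi_2\in\cF$ that differ at some vertex $y$, and let $X=U\cap B_\rho(y)$. For $i=1,2$, let $\cF_i$ consist of the members of $\cF$ that agree with $\psi_i$ on $X$. We claim that, for each piece $(K,\cO)$ in the cover, there are covers of $\cO\cap\cF_1$ and $\cO\cap\cF_2$ whose weights add up to at most $\frac43w(K)$.

If one of these sets is empty, we use the original piece for the other. So suppose that there are $\phi_i\in\cO\cap\cF_i$ for $i=1,2$. Note that $\phi_1(y)\ne\phi_2(y)$, and that the orbit $Ky$ lies in $U$. There are two cases.

\medskip
\noindent\emph{Case A: $Ky\subseteq B_\rho(y)$.} Let $K_i$ be the stabiliser in $K$ of $\phi_i|_{Ky}$. This is a proper subgroup, because $\phi_1$ and $\phi_2$ lie in the same $K$-orbit and differ at $y$. Since $Ky\subseteq X$, we have $\cO\cap\cF_i\subseteq K_i\phi_i$. The two pieces $(K_i,K_i\phi_i)$ have total weight at most $w(K)$.

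\medskip
\noindent\emph{Case B: $Ky\not\subseteq B_\rho(y)$.} Fix $\phi\in\cO$. The colours $\phi_1(y)$ and $\phi_2(y)$ are distinct, so for some $i$ the set
\[
E=\{x\in Ky:\phi(x)=\phi_i(y)\}
\]
has size at most $|Ky|/2$. For a uniformly random $\sigma\in K$, each vertex of $E$ has different colours in $\phi$ and $\sigma\phi$ with probability at least $1/2$. As $\cO$ has diameter at most $\Delta$, it follows that $|E|\le2\Delta$. If $\sigma\phi\in\cF_i$ with $\sigma\in K$, then $\sigma^{-1}y\in E$. Hence $\cO\cap\cF_i$ is covered by at most $2\Delta$ orbits of the stabiliser $K_y$, each of which gives a piece.

These pieces have very small weight. For an orbit $I$ of $K$ on $[n]$, let $m_I\le|I|/2$ be the number of coordinates in $I$ at which $y$ takes its less common sign on $I$. Every vertex of $Ky$ is within distance $2\sum_Im_I$ of $y$, so $\sum_Im_I>\rho/2$. The orbits of $K_y$ refine the partition of each $I$ by the sign of $y$, so
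\[
\frac{\Pi(K)}{\Pi(K_y)}\ge\prod_I\binom{|I|}{m_I}\ge2^{\sum_Im_I}\ge2^{\rho/2}.
\]
Our cover of $\cO\cap\cF_i$ therefore has weight at most $2\Delta\,2^{-\rho/(2\log n)}w(K)\le w(K)/3$. We cover $\cO\cap\cF_{3-i}$ by the original piece. This proves the claim.

\medskip
Summing over the pieces, we see that one of $\cF_1,\cF_2$ has a cover of weight at most $2\Phi/3$. Record the vertex $y$, replace $\cF$ by this subfamily, and repeat until one colouring $\psi$ remains. The weight is initially at most $2^{57n}$, and it is always at least $1$ because the family stays non-empty. So there are at most $57n/\log(3/2)\le100n$ steps. Every other member of the original family was discarded because it differs from $\psi$ on one of the sets $X$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{upperproof}

We now find a vertex $z$ for which Proposition \ref{isolate} applies. A random $z$ is typical for $\chi$, but it need not be typical for the other members of $\Omega$ that agree with $\chi$ on $W(z)$. We handle those members by comparing the orders of their groups of approximate symmetries.

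\begin{prop}\label{cover}
After possibly interchanging $\chi$ and $\lambda$, there is $z\in V$ such that $\chi|_{U(z)}$ is unbalanced and the family
\[
\{\phi|_{U(z)}:\phi\in\Omega,\ \phi\text{ agrees with }\chi\text{ on }W(z)\}
\]
is covered by at most $2^{54n}$ pieces.
\end{prop}

\begin{proof}
We begin by choosing a scale. Let $t_i=(3RL)^i$ for $i\ge0$. The sequence $|\Gamma_{t_i}(\chi)|\,|\Gamma_{t_i}(\lambda)|$ is non-decreasing and bounded by $|G|^2<2^{3n\log n}$. So for some $i\le3\log n$ it grows by a factor of at most $2^n$ between $i$ and $i+1$. Let $t=t_i$, and note that
\[
Lt\le(3RL)^{3\log n+1}\le\Delta.
\]
Interchanging $\chi$ and $\lambda$ if necessary, we may assume that $|\Gamma_t(\chi)|\le|\Gamma_t(\lambda)|$. Put $\Gamma=\Gamma_{3RLt}(\chi)$. Then $|\Gamma|\le2^n|\Gamma_t(\chi)|$, and so
\begin{equation}\label{compare}
|\Gamma|\le2^n|\Gamma_t(\phi)|\qquad\text{for all }\phi\in\Omega.
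\end{equation}

Next we choose $z$. For short $\sigma$, let $S_\sigma$ be the set of vertices at which $\chi$ and $\sigma\chi$ differ. There are at most $M$ such sets, and $Me^{-n^{0.2}/2}=o(1)$. By Lemmas \ref{unbalanced} and \ref{sample}, there is $z$ such that $\chi|_{U(z)}$ is unbalanced and
\begin{equation}\label{seen}
|S_\sigma|\le R\big(2|S_\sigma\cap W(z)|+1\big)\qquad\text{for all short }\sigma.
\end{equation}
Write $W=W(z)$, and let $P$ be the set of $\phi\in\Omega$ that agree with $\chi$ on $W$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If $\sigma\in G_z$ is short, and some $\phi\in P$ differs from $\sigma\phi$ at no more than $Lt$ vertices of $W$, then $\sigma\in\Gamma$.
\end{itemize}
Indeed, $\sigma$ preserves $W$, so on $W$ we have $\phi=\chi$ and $\sigma\phi=\sigma\chi$. Thus $|S_\sigma\cap W|\le Lt$, and \eqref{seen} gives $|S_\sigma|\le3RLt$.

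Let $A$ be the stabiliser of $\chi|_W$ in $G_z$. This group acts on $P$. If $\sigma\chi,\tau\chi\in P$ and $\sigma^{-1}z=\tau^{-1}z$, then $\tau\sigma^{-1}$ fixes $z$ and takes $\sigma\chi$ to $\tau\chi$, so it belongs to $A$. The same holds for copies of $\lambda$. Therefore $P$ consists of at most $2^{n+1}$ orbits of $A$. By Lemma \ref{index}, it consists of at most $2^{26n+1}$ orbits of $A^\circ$. Applying $(*)$ with $\phi=\chi$ shows that $A^\circ\le\Gamma$.

It remains to split one of these orbits $A^\circ\phi$, where $\phi\in P$. Let
\[
H=\big(\Gamma_t(\phi)\cap G_z\big)^\circ.
\]
Every $\sigma\in\Gamma_t(\phi)$ satisfies $D(\phi,\sigma\phi)\le Lt$ by Lemma \ref{diameter}, so $(*)$ shows that $H\le\Gamma$. On the other hand, Lemma \ref{index} and \eqref{compare} give
\[
|H|\ge2^{-25n}\,|\Gamma_t(\phi)\cap G_z|\ge2^{-26n}|\Gamma_t(\phi)|\ge2^{-27n}|\Gamma|.
\]
Since $A^\circ$ and $H$ both lie in $\Gamma$, the group $K=A^\circ\cap H$ has index at most $2^{27n}$ in $A^\circ$. Hence $A^\circ\phi$ is a union of at most $2^{27n}$ sets
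\[
\gamma K\phi=(\gamma K\gamma^{-1})(\gamma\phi),\qquad\gamma\in A^\circ.
\]
Each is an orbit of a subgroup of $G_z$. Each has the same diameter as $K\phi\subseteq\Gamma_t(\phi)\phi$, which is at most $Lt\le\Delta$. Restricting these orbits to $U(z)$ gives at most $2^{53n+1}$ pieces altogether.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The theorem is trivial when $r\ge n$, so by increasing $C$ we may assume that $r<n$ and that $n$ is large. Let $\chi\not\cong\lambda$. By Lemma \ref{balls}, it is enough to find a separating set contained in a ball of radius $n/2+C\sqrt n$.

Take $z$ from Proposition \ref{cover}, and write $U=U(z)$ and $W=W(z)$. Let $\cF$ be the family of unbalanced colourings of $U$ that agree with $\chi$ on $W$. It contains $\chi|_U$. Every unbalanced colouring is the restriction of a member of $\Omega$, so $\cF$ is covered by at most $2^{54n}$ pieces. Let $\psi$ and $y_1,\dots,y_k$ be given by Proposition \ref{isolate}, and put
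\[
X=W\cup\Big(U\cap\bigcup_{i=1}^kB_\rho(y_i)\Big).
\]
Then $\psi$ is the only unbalanced extension of $\psi|_X$ to $U$, so $X$ is separating. By Lemma \ref{halving}, there is a separating set $Y\subseteq X$ with $|Y|\le n^2$.

For $x\in Y\cap W$, let $u_x=x$. For $x\in Y\setminus W$, choose $i(x)$ with $d(x,y_{i(x)})\le\rho$ and let $u_x=x-y_{i(x)}$, so that $\|u_x\|_2\le2n^{0.4}$. Apply Lemma \ref{round} to the vertices $y_i$ and the vectors $u_x$, starting from $x_0=n^{-0.05}z$. Let $v$ be the resulting vertex.

If $x\in Y\cap W$, then $\ip{x_0}x\ge n^{0.55}$, and so
\[
\ip vx\ge n^{0.55}-\sqrt n\log^2n-2\sqrt n\ge0.
\]
If $x\in Y\setminus W$, then $\ip{x_0}x\ge-\sqrt n$ because $x\in U$, and so
\begin{align*}
\ip vx&=\ip{x_0}x+\ip{v-x_0}{y_{i(x)}}+\ip{v-x_0}{u_x}\\
&\ge-\sqrt n-C_0\sqrt n-2n^{0.4}\log^2n-2\sqrt n\ \ge\ -(C_0+4)\sqrt n.
\end{align*}
Thus every vertex of $Y$ is within distance $n/2+(C_0/2+2)\sqrt n$ of $v$, as required.
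\end{proof}

\section{Proofs of Theorems \ref{lower} and \ref{deck}}\label{lowerproof}

Both constructions hide a single parity. The first uses a twisted cycle, a familiar device that also underlies the graphs of Cai, F\"urer and Immerman \cite{CFI}. We spread the links of the cycle around the cube using a Hadamard matrix, as in the standard lower bound for discrepancy, so that every ball misses one of them.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $m$ be the power of two with $9m\le n<18m$. Let $h_1,\dots,h_m\in\{-1,1\}^m$ be the rows of a Hadamard matrix, and let $\mathbf1$ be the all-ones vector of length $n-m$. List the $4m$ vertices $(\pm h_j,\pm\mathbf1)$ as $c_i$, for $i\in\mathbb Z_{4m}$. Any two are at distance at least $m/2$. Among the last $n-m$ coordinates, choose disjoint pairs $\{a_i,b_i\}$ for $i\in\mathbb Z_{4m}$.

For $\varepsilon\in\{-1,1\}^{\mathbb Z_{4m}}$, we define a set $S_\varepsilon$ with two points in each ball $B_2(c_i)$. They are obtained from $c_i$ by changing the signs of the coordinates in
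\[
\begin{cases}
\{a_i,a_{i+1}\}\text{ and }\{b_i,b_{i+1}\},\text{ respectively},&\text{if }\varepsilon_i=1,\\
\{a_i,b_{i+1}\}\text{ and }\{b_i,a_{i+1}\},\text{ respectively},&\text{if }\varepsilon_i=-1.
\end{cases}
\]
These are the only pairs of points of $S_\varepsilon$ at distance $4$. Writing $d_i=e_{a_i}-e_{b_i}$, the difference of the $i$th pair is $\pm u_i$, where $u_i=2(d_i+\varepsilon_id_{i+1})$. For $i\ne j$, the vectors $u_i,u_j$ are orthogonal unless $i$ and $j$ are consecutive, and $\ip{u_i}{u_{i+1}}=8\varepsilon_i$. So the inner products determine the cycle on the pairs. The product of the inner products around this cycle does not depend on the signs chosen for the $u_i$. It follows that $\prod_i\varepsilon_i$ is an isometry invariant of $S_\varepsilon$. Let $\chi$ and $\lambda$ be the indicator functions of two sets $S_\varepsilon$ with opposite invariants. Then $\chi\not\cong\lambda$.

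Let $H$ be the group generated by the transpositions of coordinates $(a_i\,b_i)$. It fixes every $c_i$, and $(a_i\,b_i)$ acts on the sets $S_\varepsilon$ by changing the signs of $\varepsilon_{i-1}$ and $\varepsilon_i$. So for each $i$ there is $\tau_i\in H$ such that $\tau_i\chi$ and $\lambda$ agree outside $B_2(c_i)$.

Let $r\le n/2+\sqrt n/9$. If $v\in V$ has first $m$ coordinates $v'$, then $\sum_j\ip{v'}{h_j}^2=m^2$. Choosing $j$ and the two signs suitably, we find $i$ with $\ip v{c_i}\le-\sqrt m$. For large $n$ we then have $d(v,c_i)\ge n/2+\sqrt{n/72}>r+2$. Thus every ball of radius $r$ misses some $B_2(c_i)$.

Now let $B$ be a ball of radius $r$ and let $\sigma\in G$. Choose $i$ such that $\sigma^{-1}B$ misses the $H$-invariant set $B_2(c_i)$. For every $\eta\in H$, the colourings $\sigma\eta\tau_i\chi$ and $\sigma\eta\lambda$ agree on $B$. As $\eta$ runs over $H$, both $\sigma\eta\tau_i$ and $\sigma\eta$ run over $\sigma H$. So every coset $\sigma H$ contributes zero to $\nu(\psi)$, for every colouring $\psi$ of $B$. Hence $B$ is not separating, and Lemma \ref{balls} completes the proof.
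\end{proof}

In the second construction, the hidden parity is the sign of a permutation of many blocks of coordinates. The blocks carry distinct labels, but any small set of vertices sees two of them as identical.

\begin{proof}[Proof of Theorem \ref{deck}]
We identify vertices with subsets of $[n]$. Let $s=2^l$ be the power of two with $0.7\log n<s\le1.4\log n$, and let $m=\lfloor n/4s\rfloor$. For large $n$ we have $2^{0.7s}\le m\le2^{1.5s}$ and $msl/80\ge\frac1{400}n\log\log n$.

A \emph{profile} is a multiset of $s$ subsets of $[l]$, and its \emph{size} is the sum of their sizes. There are $\binom{2s-1}s\ge m$ profiles. We claim that fewer than $m/2$ of them have size at most $sl/40$. Such a profile has at most $s/10$ members with more than $l/4$ elements, and these can be chosen in at most
\[
\binom{s+\lfloor s/10\rfloor}{\lfloor s/10\rfloor}\le(11e)^{s/10}\le2^{s/2}
\]
ways. At most $s^{0.82}$ subsets of $[l]$ have at most $l/4$ elements, so the other members can be chosen in at most $(s+1)^{s^{0.82}}=2^{o(s)}$ ways. This proves the claim.

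Choose distinct profiles $\{\alpha_{i,1},\dots,\alpha_{i,s}\}$ for $i\in[m]$, with $\alpha_{1,1}=[l]$. Choose also distinct sets $\beta_1,\dots,\beta_m\subseteq[2s]$. Take disjoint blocks of coordinates
\[
Z_i=\{x_{i,1},\dots,x_{i,s},y_{i,1},\dots,y_{i,2s}\},\qquad i\in[m],
\]
and let $Z$ be their union, so $|Z|\le3n/4$. Define the following families of subsets of $Z$:
\begin{itemize}
\item for $j\in[l]$, the family $\mathcal A_j$ of singletons $\{x_{i,a}\}$ with $j\in\alpha_{i,a}$;
\item the family $\mathcal B=\{Z_1,\dots,Z_m\}$;
\item for $b\in[2s]$, the family $\mathcal C_b$ whose only member is $\{y_{1,b},\dots,y_{m,b}\}$;
\item the family $\mathcal D^+$ of sets $\{y_{i,b}:i\in[m],\ b\in\beta_{\pi(i)}\}$, where $\pi\in S_m$ is even.
\end{itemize}
Define $\mathcal D^-$ in the same way using odd $\pi$. Each family is non-empty, and its members all have the same size. Give the $l+2s+2$ listed families pairwise disjoint \emph{tags}, which are subsets of $[n]\setminus Z$ with distinct sizes, all at least $2$. This needs only $O(s^2)$ coordinates, and $\mathcal D^-$ receives the same tag as $\mathcal D^+$. Let $S^\pm$ consist of $\emptyset$, the singletons of $Z$, and all unions of a member of a family with the tag of that family, using $\mathcal D^\pm$ for the last family.

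Suppose that an isometry takes $S^+$ to $S^-$. The only edges of the cube within $S^\pm$ join $\emptyset$ to the singletons. So the isometry fixes $\emptyset$, and is a permutation of the coordinates that preserves $Z$. It preserves each tag, as their sizes are distinct. Hence it preserves each of $\mathcal A_j$, $\mathcal B$ and $\mathcal C_b$, and takes $\mathcal D^+$ to $\mathcal D^-$. Since the profiles are distinct, it preserves every block, and so it fixes every $y_{i,b}$. It therefore preserves $\mathcal D^+$, which is a contradiction. Thus $S^+$ and $S^-$ are not isometric.

To compare the decks, it is enough to show that
\begin{equation}\label{counts}
|\{\sigma\in G:\sigma Y\subseteq S^+\}|=|\{\sigma\in G:\sigma Y\subseteq S^-\}|
\end{equation}
whenever $Y\subseteq V$ and $|Y|\le msl/80$. Let $H\le G$ consist of the coordinate permutations that fix $[n]\setminus Z$ pointwise and have the form
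\[
x_{i,a}\mapsto x_{\pi(i),\theta_i(a)},\qquad y_{i,b}\mapsto y_{\pi(i),b},
\]
with $\pi\in S_m$ and $\theta_1,\dots,\theta_m\in S_s$. Call such an element \emph{odd} if $\pi$ is odd. By splitting $G$ into cosets $H\tau$ and replacing $Y$ by $\tau Y$, it suffices to prove \eqref{counts} with $H$ in place of $G$.

Let $v_{i,a,j}$ be the union of $\{x_{i,a}\}$ with the tag of $\mathcal A_j$, and let $V_0$ be the $H$-invariant set of all these vertices. Then $S^+\cap V_0=S^-\cap V_0$, and every odd element of $H$ interchanges $S^+\setminus V_0$ and $S^-\setminus V_0$. Associate with block $i$ the profile consisting of the sets $\{j:v_{i,a,j}\in Y\}$, for $a\in[s]$. The sizes of these $m$ profiles add up to at most $|Y|$, so at least $m/2$ of them have size at most $sl/40$. By the claim, two are equal. Exchanging the corresponding blocks gives an odd $\gamma\in H$ that preserves $Y\cap V_0$.

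For every $\sigma\in H$, we now have $\sigma\gamma(Y\cap V_0)=\sigma(Y\cap V_0)$. Also, $\sigma\gamma(Y\setminus V_0)$ is the image of $\sigma(Y\setminus V_0)$ under the odd element $\sigma\gamma\sigma^{-1}$. Hence $\sigma Y\subseteq S^+$ if and only if $\sigma\gamma Y\subseteq S^-$, and the bijection $\sigma\mapsto\sigma\gamma$ gives the required equality.
\end{proof}

\section{Some Further Questions}\label{questions}

The constants in Theorems \ref{upper} and \ref{lower} are far apart. Both come from discrepancy theory, and it would be interesting to know whether the reconstruction radius can be described exactly in those terms.

\begin{qu}
Does $(r(n)-n/2)/\sqrt n$ converge? If so, is the limit the same for two colours as for arbitrarily many?
\end{qu}

The least $k$ for which subsets of $Q_n$ are determined by their decks of order at most $k$ is now known to lie between constant multiples of $n\log\log n$ and $n\log n$. We do not know which bound is closer to the truth.

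Our proof of Theorem \ref{upper} shows that different colourings have different multisets of balls, but it does not provide an efficient way to recover a colouring. Can this be done in time polynomial in $2^n$?

Finally, it is natural to ask how far Theorem \ref{intro1} extends beyond the cube.

\begin{qu}
For which families of vertex-transitive graphs is there $\delta>0$ such that every colouring is determined by its balls of any radius for which they contain a $(1-\delta)$-fraction of the vertices? Does this hold for the Cartesian powers of every fixed connected vertex-transitive graph?
\end{qu}

\end{document}
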